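\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A Short Proof of the Tail Asymptotics for\\
Critical Branching Brownian Motion with Killing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lalley and Zheng on the
probability that a critical branching Brownian motion killed at $0$
reaches a distant level. The probability is the inverse function of an
explicit integral, and both of their asymptotic formulas, with the exact
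constants, follow from one substitution and dominated convergence. Only
finite offspring variance is needed. Under the same hypothesis we prove
their local limit theorem for the number of killed particles, for which
they required exponential moments and a nonvanishing condition.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{branching Brownian motion}, each particle follows a standard
Brownian path for an exponential time of mean $1$, and then gives way to
a random number $L$ of children, which start from its last position and
independently do the same. The process is \emph{critical} if $\E L=1$.
We assume throughout that
\begin{equation}\label{eq:hyp}
   \E L=1 \quad\text{and}\quad 0<\sigma^2:=\operatorname{Var}L<\infty .
\end{equation}
Under $\Prob^y$ the process starts with one particle at $y\geq 0$, and
particles are killed when they reach $0$. Let $M$ be the largest position
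ever occupied, and let $N$ be the number of particles killed.

Sawyer and Fleischman \cite{SF79} showed that without killing, and with
$\E L^3<\infty$, the chance of reaching level $x$ is asymptotic to
$6/(\sigma^2x^2)$. Lalley and Zheng \cite[Theorem 6.1]{LZ15} found that
killing changes the exponent. Assuming again that $\E L^3<\infty$, they
proved that for $y>0$ and $0<s<1$,
\begin{equation}\label{eq:LZ}
   \Prob^y(M\geq x)\sim\frac{C_1y}{\sigma^2x^3}
   \quad\text{and}\quad
   \Prob^{sx}(M\geq x)\sim\frac{C_2(s)}{\sigma^2x^2}
   \quad\text{as } x\to\infty,
\end{equation}
where $C_1$ and $C_2(s)$ are given in terms of a Weierstrass function.
Their proof first solves the double-or-nothing case, using elliptic
functions and modular forms. It then traps the general solution between
two special ones, using a comparison principle and the estimate of
\cite{SF79}. Hou, Ren and Song \cite[Theorem 1.5]{HRS24} gave a second
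proof, which needs only \eqref{eq:hyp} and also covers L\'evy motions and
offspring laws with stable tails. It proceeds through a Feynman--Kac
formula and a scaling limit, and it expresses the limits through a
superprocess.

This paper gives a direct proof of \eqref{eq:LZ} under \eqref{eq:hyp}.
For every offspring law, the probability $u_x(y)=\Prob^y(M\geq x)$
satisfies an exact identity
\[
   y=\int_0^{u_x(y)}\frac{du}{\sqrt{p^2+F(u)}},
\]
where $F(u)\sim\frac23\sigma^2u^3$ is explicit and $p$ is fixed by
$u_x(x)=1$. We pass to the limit in this integral. No special case,
comparison principle, compactness argument or estimate for the process
without killing is needed. The whole proof is in
sections~\ref{sec:martingale} and~\ref{sec:M}, and the result is
Theorem~\ref{thm:M}. Section~\ref{sec:wp} checks that our constants are
those of \cite{LZ15}.

The two tools are old. Product martingales go back to McKean \cite{M75}
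and Neveu \cite{N88}, and are used in \cite[section 3]{LZ15}. The
integral above is the classical \emph{time map} of an autonomous
second-order equation. Its half-line version, with $p=0$, appears in
\cite{SF79} and \cite[section 7]{LZ15}. For a quadratic nonlinearity on a
bounded interval, such integrals were used by Delmas \cite{D03} for the
Brownian snake, and by Ramola, Majumdar and Schehr \cite{RMS15}, who
rescale one to study the span of binary branching Brownian motion. Lalley
and Zheng themselves record the double-or-nothing case with $y=x$, for
numerical purposes \cite[Remark 5.2]{LZ15}. Our contribution is to see
that this integral, taken for the general offspring law, proves the
entire theorem. The method relies on an ordinary differential equation,
so it does not recover the results of \cite{HRS24} for motions with
jumps.

The other asymptotic results of \cite{LZ15} concern $N$. Their
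Theorem~7.2 states that
\[
   \Prob^y(N=k)\sim\frac{3\sigma y}{2\sqrt{6\pi}}\,k^{-5/2}
   \quad\text{and}\quad
   \Prob^y(N\geq k)\sim\frac{\sigma y}{\sqrt{6\pi}}\,k^{-3/2};
\]
they attribute the conjecture of the exponent $3/2$ to Jian Ding. The
theorem assumes that the offspring generating function continues
analytically past the unit circle, and that $F$ has no zeros in a certain
punctured disk. With a third moment alone they obtain an averaged form of
the tail estimate (Theorem~7.1). In Theorem~\ref{thm:N} we prove all of
these statements under \eqref{eq:hyp}. This extension appears to be new.

\section{Construction and a Product Martingale}\label{sec:martingale}

To build the process, take a Galton--Watson tree with offspring law that
of $L$, and give each vertex an independent lifetime and Brownian
displacement. By \eqref{eq:hyp} the tree is almost surely finite
\cite[ch.~I]{AN72}. Let $J$ be $[0,x]$ or $[0,\infty)$. \emph{Freeze}
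each particle that reaches an endpoint of $J$, and discard its
descendants. If $J=[0,\infty)$, the number of frozen particles is $N$. If
$J=[0,x]$, then almost surely $M\geq x$ if and only if some particle is
frozen at $x$, since finitely many continuous paths attain their maximum.

Let $\Psi(s)=\E s^L$, and define
\begin{equation}\label{eq:hF}
   h(u)=2[\Psi(1-u)-(1-u)]
   \quad\text{and}\quad
   F(u)=2\int_0^u h(t)\,dt .
\end{equation}
The next proposition is the only probabilistic step in the paper. It is
the martingale argument of \cite[section 3]{LZ15}, indexed here by
generation instead of time. We apply it only to solutions that we
construct explicitly, so no regularity of hitting probabilities has to be
proved.

\begin{proposition}\label{prop:product}
Let $v:J\to[0,1]$ be a $C^2$ solution of $v''=h(v)$. Then for all
$y\in J$,
\[
   1-v(y)=\E^y\prod_i\bigl(1-v(\xi_i)\bigr),
\]
where the $\xi_i$ are the positions of the frozen particles and an empty
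product is $1$.
\end{proposition}

\begin{proof}
The function $f=1-v$ satisfies $\frac12f''=f-\Psi(f)$. Let $B$ be a
Brownian motion started at $y$, and let $\tau$ be the time at which it
first hits an endpoint of $J$. By It\^o's formula, the process
$e^{-t}f(B_t)+\int_0^te^{-r}\Psi(f(B_r))\,dr$, stopped at $\tau$, is a
local martingale. It takes values in $[0,1]$, so its expectation at
$\tau$ is $f(y)$. If $T$ is a unit exponential variable and $B,T,L$ are
independent, this says that
\begin{equation}\label{eq:onestep}
   f(y)=\E\bigl[f(B_\tau);\,\tau<T\bigr]
        +\E\bigl[f(B_T)^L;\,T\leq\tau\bigr].
\end{equation}

Let $Y_n$ be the product of the values of $f$ at the frozen particles of
generations less than $n$ and at the birthplaces of the particles of
generation $n$. In passing from $Y_n$ to $Y_{n+1}$, each particle of
generation $n$ is independently replaced by its frozen self or by its
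children. By \eqref{eq:onestep}, this preserves the conditional mean of
its factor. Hence $\E^yY_n=Y_0=f(y)$. Since the tree is finite, $Y_n$
eventually equals $\prod_if(\xi_i)$, and bounded convergence completes
the proof.
\end{proof}

\section{Distribution of $M$: The Main Theorem}\label{sec:M}

Define
\[
   I(w)=\int_0^w\frac{dr}{\sqrt{1+4r^3}}
   \quad\text{and}\quad c=I(\infty)<\infty,
\]
and let $Q:[0,c)\to[0,\infty)$ be the inverse function of $I$.

\begin{theorem}\label{thm:M}
Assume \eqref{eq:hyp}, and let $u_x(y)=\Prob^y(M\geq x)$. For each $y>0$,
\begin{equation}\label{eq:main1}
   \lim_{x\to\infty}x^3u_x(y)=\frac{C_1y}{\sigma^2},
   \quad\text{where } C_1=6c^3,
\end{equation}
and for each $0<s<1$,
\begin{equation}\label{eq:main2}
   \lim_{x\to\infty}x^2u_x(sx)=\frac{C_2(s)}{\sigma^2},
   \quad\text{where } C_2(s)=6c^2Q(cs).
\end{equation}
\end{theorem}

\begin{proof}
Set $b=6/\sigma^2$. We have $F(0)=F'(0)=F''(0)=0$ and
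$F'''(u)=4\Psi''(1-u)$, so Taylor's formula gives
\begin{equation}\label{eq:K}
   F(u)=\frac4b\,u^3K(u),
   \quad\text{where}\quad
   K(u)=\frac3{\sigma^2}\int_0^1(1-t)^2\,\Psi''(1-tu)\,dt .
\end{equation}
On $(0,1]$ the function $\Psi''$ is continuous and
$0<\Psi''\leq\Psi''(1)=\sigma^2$. Thus $K$ is continuous on $[0,1]$, with
$K(0)=1$ and $m\leq K\leq1$ for some $m>0$.

\emph{An exact formula.} As $\lambda$ runs through $(0,\infty)$, the
integral $\int_0^1(b^2\lambda^6+F(u))^{-1/2}du$ decreases continuously
and strictly from $\infty$ to $0$. It therefore equals $x$ for a unique
$\lambda=\lambda(x)$, and $\lambda\to0$ as $x\to\infty$. Define
$v:[0,x]\to[0,1]$ by
\[
   y=\int_0^{v(y)}\frac{du}{\sqrt{b^2\lambda^6+F(u)}} .
\]
Then $v(0)=0$, $v(x)=1$ and $v'=\sqrt{b^2\lambda^6+F(v)}$, whence
$v''=\frac12F'(v)=h(v)$. The product in Proposition~\ref{prop:product} is
the indicator that no particle is frozen at $x$, so $v=u_x$. Substituting
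$u=b\lambda^2r$, we obtain for $0\leq y\leq x$
\begin{equation}\label{eq:exact}
   \lambda y=\int_0^{w}\frac{dr}{\sqrt{1+4r^3K(b\lambda^2r)}},
   \quad\text{where } w=\frac{u_x(y)}{b\lambda^2}.
\end{equation}

\emph{Passage to the limit.} Let $x\to\infty$. Uniformly in
$y\in[0,x]$,
\begin{equation}\label{eq:dct}
   |\lambda y-I(w)|\leq\int_0^{1/(b\lambda^2)}
   \left|\frac1{\sqrt{1+4r^3K(b\lambda^2r)}}
        -\frac1{\sqrt{1+4r^3}}\right|dr\longrightarrow0,
\end{equation}
because the integrand tends to $0$ for each $r$ and is dominated by the
integrable function $(1+4mr^3)^{-1/2}$. We use \eqref{eq:dct} at three
values of $y$.

At $y=x$ we have $w=1/(b\lambda^2)\to\infty$, and so $\lambda x\to c$.

At $y=sx$ it follows that $I(w)\to cs$, that is, $w\to Q(cs)$. Hence
\[
   x^2u_x(sx)=b(\lambda x)^2w\longrightarrow bc^2Q(cs).
\]

At a fixed $y>0$ we get $I(w)\to0$, that is, $w\to0$. The integrand in
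\eqref{eq:exact} lies between $(1+4w^3)^{-1/2}$ and $1$, so
$w\sim\lambda y$. Hence
\[
   x^3u_x(y)=b\lambda^2x^3w\sim b(\lambda x)^3y\longrightarrow bc^3y .
   \qedhere
\]
\end{proof}

\section{The Constants and the Double-or-Nothing Case}\label{sec:wp}

The substitution $t=4r^3$ turns $c$ into a beta integral, and gives
\[
   C_1=\tfrac1{18}B\bigl(\tfrac13,\tfrac16\bigr)^3=33.0822\ldots .
\]
Lalley and Zheng write the constants differently. For $\omega>0$, let
$\wp$ be the Weierstrass function of the triangular lattice $\mathcal L$
generated by $\omega e^{\pi i/6}/\sqrt3$ and $\omega i/\sqrt3$. The
constants in \cite[Theorems 5.6 and 6.1]{LZ15} are
\begin{equation}\label{eq:LZconstants}
   6(\omega/3)^3\,\wp'(2\omega/3)
   \quad\text{and}\quad
   6(\omega/3)^2\,\wp(2\omega/3+s\omega/3)
\end{equation}
for a particular $\omega$. The next lemma shows that they equal $6c^3$
and $6c^2Q(cs)$ for every $\omega$. It uses only the series defining
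$\wp$ and the standard equation $(\wp')^2=4\wp^3-g_2\wp-g_3$, in which
$g_3$ is a constant and
$g_2=60\sum_{l\in\mathcal L\setminus\{0\}}l^{-4}$; see
\cite[ch.~I]{K84}.

\begin{lemma}\label{lem:wp}
For $0\leq t<\omega/3$ we have $\wp(2\omega/3+t)=\gamma^2Q(\gamma t)$,
where $\gamma=3c/\omega$.
\end{lemma}

\begin{proof}
The lattice is invariant under conjugation and meets the real axis in
$\omega\mathbb Z$, so $\wp$ is real and finite on $(0,\omega)$. It is
also invariant under multiplication by $\rho=e^{2\pi i/3}$, so $g_2=0$
and $\wp(\rho z)=\rho^{-2}\wp(z)$. As $(\rho-1)\omega/3\in\mathcal L$,
the last identity forces $\wp(\omega/3)=\wp(2\omega/3)=0$. Since
$\wp''=6\wp^2$, the function $\wp$ is strictly convex on $(0,\omega)$,
and so $\wp'>0$ on $[2\omega/3,\omega)$.

Define $\gamma>0$ by $\gamma^3=\wp'(2\omega/3)$. On $[2\omega/3,\omega)$
we then have $\wp'=\sqrt{\gamma^6+4\wp^3}$, which integrates to
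$I(\gamma^{-2}\wp(2\omega/3+t))=\gamma t$. Letting $t\uparrow\omega/3$,
so that $\wp\to\infty$, gives $\gamma\omega/3=c$.
\end{proof}

If $L$ is $0$ or $2$ with equal probabilities, then $b=6$ and $K\equiv1$.
In this case \eqref{eq:exact} reads $u_x(y)=6\lambda^2Q(\lambda y)$. By
Lemma~\ref{lem:wp} with $\omega=3c/\lambda$, this is the exact formula
$u_x(y)=6\wp(2\omega/3+y)$ of \cite[Theorem 5.1]{LZ15}.

\section{Distribution of the Number of Killed Particles}\label{sec:N}

\begin{theorem}\label{thm:N}
Assume \eqref{eq:hyp}. For each $y>0$, as $k\to\infty$,
\begin{equation}\label{eq:local}
   \Prob^y(N=k)\sim\frac{3\sigma y}{2\sqrt{6\pi}}\,k^{-5/2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:tail}
   \Prob^y(N\geq k)\sim\frac{\sigma y}{\sqrt{6\pi}}\,k^{-3/2}
   \quad\text{and}\quad
   \sum_{j=1}^kj\,\Prob^y(N\geq j)\sim
   \frac{2\sigma y}{\sqrt{6\pi}}\sqrt k .
\end{equation}
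\end{theorem}

Like Maillard \cite{M13} in the supercritical case, Lalley and Zheng
continue the generating function of $N$ past the unit circle. We work
instead with its third derivative, whose singularity is strong enough for
the coefficients to be estimated from inside the disk.

\subsection{Two lemmas}

The first lemma is a standard transfer principle (cf.\ Flajolet and
Odlyzko \cite{FO90}).

\begin{lemma}\label{lem:transfer}
Let $f(s)=\sum f_ns^n$ be analytic in the open unit disk. Suppose that
$(1-s)^{3/2}f(s)$ is bounded there and tends to $a$ as $s\to1$ in the
disk. Then $f_n/\sqrt n\to2a/\sqrt\pi$.
\end{lemma}

\begin{proof}
The $n$th coefficient of $(1-s)^{-3/2}$ is
$(2n+1)\binom{2n}n4^{-n}\sim2\sqrt{n/\pi}$, so by subtraction we may
assume that $a=0$. Then for each $\varepsilon>0$ there is a
$C_\varepsilon$ such that
$|f(s)|\leq\varepsilon|1-s|^{-3/2}+C_\varepsilon$. Let $n\geq2$ and
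$r=1-1/n$. We have $r^{-n}\leq4$, and
$|1-re^{i\theta}|^2\geq n^{-2}+\theta^2/5$ for $|\theta|\leq\pi$.
Cauchy's formula on $|s|=r$ gives
\[
   |f_n|\leq4C_\varepsilon+\frac{2\varepsilon}\pi
   \int_{-\infty}^\infty\frac{d\theta}{(n^{-2}+\theta^2/5)^{3/4}}
   =4C_\varepsilon+C\varepsilon\sqrt n,
\]
where $C$ is an absolute constant.
\end{proof}

Let $\Delta=\{z\in\mathbb C:|1-z|<1\}$. Formulas \eqref{eq:hF} and
\eqref{eq:K} extend $h$, $F$ and $K$ to functions that are continuous on
$\overline\Delta$ and analytic in $\Delta$. The second lemma takes the
place of the hypothesis on zeros in \cite{LZ15}.

\begin{lemma}\label{lem:positive}
$\Re K\geq\Prob(L=0)/\sigma^2>0$ on $\overline\Delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, $\Prob(L=0)>0$. By Taylor's formula, $G(z)=h(z)/z^2$
extends continuously to $\overline\Delta$. At a boundary point
$z=1-e^{i\theta}\neq0$ we have $z^2=-2e^{i\theta}(1-\cos\theta)$, so
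\[
   \Re G(z)=\frac{\E[1-\cos((L-1)\theta)]}{1-\cos\theta}\geq\Prob(L=0).
\]
By the minimum principle, this bound holds throughout $\overline\Delta$.
Finally, \eqref{eq:hF} and \eqref{eq:K} show that
$K(z)=3\sigma^{-2}\int_0^1t^2G(tz)\,dt$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:N}}

All powers are principal values, and all $O$-bounds hold on the whole of
$\Delta$. We write $f\simeq az^\beta$ if $z^{-\beta}f(z)$ is bounded on
$\Delta$ and tends to $a$ as $z\to0$ in $\Delta$.

\emph{The square root of $F$.} Put $A=2\sigma/\sqrt6$ and
$g(z)=Az^{3/2}\sqrt{K(z)}$. By Lemma~\ref{lem:positive}, $g$ is analytic
in $\Delta$, with $g^2=F$, $g\simeq Az^{3/2}$ and
$1/g\simeq A^{-1}z^{-3/2}$. Moreover $F'''=4\Psi''(1-z)\simeq6A^2$, and
integration from $0$ gives $F''\simeq6A^2z$ and $F'\simeq3A^2z^2$. The
identities
\[
   2gg'=F',\qquad 2gg''=F''-2(g')^2,\qquad 2gg'''=F'''-6g'g''
\]
now yield, in turn,
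\begin{equation}\label{eq:g}
   g'\simeq\tfrac32Az^{1/2},\qquad
   g''\simeq\tfrac34Az^{-1/2},\qquad
   g'''\simeq-\tfrac38Az^{-3/2}.
\end{equation}

\emph{The generating function.} Let $U_t(z)=1-\E^t(1-z)^N$, which is
analytic in $z\in\Delta$. For real $z\in(0,1)$, solve $v'=-g(v)$ with
$v(0)=z$. Since $g$ is positive and Lipschitz on $(0,1]$ and $g(0+)=0$,
the solution stays in $(0,z]$ for all $t\geq0$. It satisfies
$v''=g'(v)g(v)=h(v)$, so Proposition~\ref{prop:product} with
$J=[0,\infty)$ gives $U_t(z)=v(t)$. (This first-order equation is the
backward equation of the Galton--Watson process of absorbed particles
studied in \cite{N88,M13}.)

In particular $\Prob^t(N\geq1)>0$, so $U_t$ maps $\Delta$ into $\Delta$.
By Vitali's theorem, $U_t$ depends continuously on $t$, locally uniformly
in $\Delta$. With primes on $U_t$ denoting derivatives in $z$, we have
\begin{equation}\label{eq:flow}
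   \frac{U_t(z)}z=\exp\Bigl(-\int_0^t\frac{g(U_r(z))}{U_r(z)}\,dr\Bigr),
   \qquad
   U_t'(z)=\exp\Bigl(-\int_0^tg'(U_r(z))\,dr\Bigr).
\end{equation}
For $z\in(0,1)$, the first identity comes from $(\log v)'=-g(v)/v$, and
the second from differentiating $v'=-g(v)$ in the initial value. Both
extend to $\Delta$ by the identity theorem.

\emph{The third derivative.} The following estimates are uniform in
$t\in[0,y]$. Both integrands in \eqref{eq:flow} are $O(|U_r|^{1/2})$.
They are thus bounded, so $U_t=O(|z|)$, and therefore both exponents are
$O(|z|^{1/2})$. It follows that $U_t/z$, $U_t'$ and their reciprocals are
all $\simeq1$. By \eqref{eq:g},
\[
   g''(U_t)=O(|z|^{-1/2})
   \quad\text{and}\quad
   g'''(U_t)\simeq-\tfrac38Az^{-3/2}.
\]
Differentiating the second identity in \eqref{eq:flow} twice, we find
\begin{align*}
   U_t''&=-U_t'\int_0^tg''(U_r)U_r'\,dr=O(|z|^{-1/2}),\\
   U_y'''&=\frac{(U_y'')^2}{U_y'}
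      -U_y'\int_0^yg''(U_r)U_r''\,dr
      -U_y'\int_0^yg'''(U_r)(U_r')^2\,dr .
\end{align*}
The first two terms in the last line are $O(|z|^{-1})$. Hence
$U_y'''\simeq\frac38Ay\,z^{-3/2}$. Since
\[
   U_y'''(1-s)=\sum_{k\geq3}k(k-1)(k-2)\,\Prob^y(N=k)\,s^{k-3},
\]
Lemma~\ref{lem:transfer} shows that
$k^{5/2}\,\Prob^y(N=k)\to3Ay/(4\sqrt\pi)$. This is \eqref{eq:local}, and
\eqref{eq:tail} follows by summation. \qed

\end{document}
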